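\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,esint,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\BMO}{\textnormal{BMO}}
\newcommand{\BLO}{\textnormal{BLO}}
\newcommand{\VMO}{\textnormal{VMO}}
\newcommand{\VLO}{\textnormal{VLO}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

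\begin{document}

\title[Spaces on which maximal functions preserve VMO]{The doubling spaces on which fractional maximal functions preserve vanishing mean oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the doubling metric measure spaces on which the uncentered fractional maximal operator $M^\alpha$ preserves $\VMO$. The characterization covers every $\alpha\geq0$, the space being bounded if $\alpha>0$. Annular decay turns out not to be necessary. On a compact space it is enough that spheres have measure zero, and on every bounded space without atoms $M^\alpha$ preserves $\VMO$ after an arbitrarily small bi-Lipschitz change of metric. When $\beta$-annular decay does hold and $\alpha>0$, we show that $(M^\alpha f)^{\beta/\alpha}$ is $\beta$-H\"older continuous for $f\in\BMO$. This gives the optimal H\"older estimates for $M^\alpha f$, including the endpoint $\alpha=\beta$.
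\end{abstract}

\maketitle

\section{Introduction}

On a metric measure space $(X,d,\mu)$ of diameter $D\in(0,\infty]$, the uncentered fractional maximal function of order $\alpha\geq0$ is given by
$$
M^\alpha f(x)=\sup_{B\ni x}\rad(B)^\alpha\fint_B|f|\,d\mu .
$$
Here $B$ ranges over open balls with $0<\rad(B)<2D$, which we call \emph{admissible}. The case $\alpha=0$ is the Hardy--Littlewood operator $M$. Our subject is the effect of $M^\alpha$ on the mean oscillation of a function. We say that $M^\alpha$ \emph{preserves} $\VMO(X)$, the space of functions of vanishing mean oscillation \cite{sa}, if $M^\alpha f\in\VMO(X)$ whenever $f\in\VMO(X)$ and $M^\alpha f\not\equiv\infty$.

In Euclidean space, Bennett, DeVore and Sharpley \cite{bdvs} proved that $M$ is bounded on $\BMO$, and Bennett \cite{ben} that it takes values in the smaller class $\BLO$; see \cite{kar} for a recent abstract version. Shaabani \cite{shahab} proved that $M$ preserves $\VMO(\R^n)$. Gibara and Kline \cite{gk} extended these results to doubling spaces and to $0\leq\alpha<Q$, where $Q$ is a lower mass bound exponent and $X$ is bounded if $\alpha>0$. Their $\VMO$ theorem assumes the \emph{$\beta$-annular decay property} for some $0<\beta\leq1$: there is $C_\beta\geq1$ such that
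\begin{equation}\label{AD}
\mu(B(z,R)\setminus B(z,r))\leq C_\beta\Big(\frac{R-r}{R}\Big)^\beta\mu(B(z,R)),\qquad z\in X,\quad 0<r\leq R.
\end{equation}
They describe this assumption as necessary, on the basis of an example of Heikkinen, Lehrb\"ack, Nuutinen and Tuominen \cite[Example 5.2]{hlnt} in the spirit of Buckley \cite{buck}. That example shows that some assumption beyond doubling is required, but it does not identify which one.

The purpose of this paper is to find the exact condition. To state it, we associate with each admissible ball $B$ the measure
$$
\nu_B(S)=\rad(B)^\alpha\,\frac{\mu(S\cap B)}{\mu(B)},
$$
and we write $S^\rho=\{x:\dist(x,S)<\rho\}$.

\begin{definition}\label{def:dom}
Two measurable sets $E,F\subset X$ \emph{touch} if there are $\theta>0$ and balls $P_k$ with $\rad(P_k)\to0$ such that $\mu(P_k\cap E)\geq\theta\mu(P_k)$ and $\mu(P_k\cap F)\geq\theta\mu(P_k)$ for all $k$.

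The space $X$ has the \emph{$\alpha$-domination property} if the following holds for every family $\cA$ of admissible balls, every measurable set $F$ that touches $\bigcup_{A\in\cA}A$, and every $\rho>0$. There are a finite convex combination $\sigma$ of measures $\nu_A$ with $A\in\cA$, and a finite convex combination $\tau$ of measures $\nu_B$ with $B\cap F\neq\varnothing$, such that
\begin{equation}\label{dom}
\sigma(S)\leq\tau(S^\rho)+\rho\qquad\text{for all Borel sets }S\subset X.
\end{equation}
\end{definition}

Informally, balls that come up against $F$ can be imitated, on average, by balls that meet $F$. For $\alpha=0$ the condition says that the two convex sets of probability measures are at L\'evy--Prokhorov distance zero.

In our main theorem, $\omega(f,0)$ is the limit as $r\to0^+$ of the supremum of the mean oscillations of $f$ over balls of radius at most $r$. We read $(2D)^0$ as $1$ even if $D=\infty$.

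\begin{theorem}\label{thm:main}
Let $(X,d,\mu)$ be doubling and $\alpha\geq0$, with $X$ bounded if $\alpha>0$. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $M^\alpha$ preserves $\VMO(X)$.
\item $M^\alpha f\in\VMO(X)$ for every bounded Lipschitz function $f$.
\item $X$ has the $\alpha$-domination property.
\item For every $f\in\BMO(X)$ with $M^\alpha f\not\equiv\infty$,
$$
\omega(M^\alpha f,0)\leq C(2D)^\alpha\,\omega(f,0),
$$
where $C$ depends only on the doubling constant.
\end{enumerate}
\end{theorem}

Condition (c) is the dual form of (b), and in examples it is usually (b) that one checks. The main step is from (b) to (d). It cannot be made by passing to a limit in $\BMO$, because $M^\alpha$ is not continuous for the $\BMO$ seminorm \cite{gk,shahab}.

The conditions of Theorem \ref{thm:main} hold in all doubling ultrametric spaces, and in some connected spaces with spheres of positive measure (Example \ref{ex:fat}). They also follow from a qualitative version of \eqref{AD} which requires neither a rate nor scale invariance. We call it \emph{thin annuli} (Definition \ref{def:thin}). On a compact space it just means that all spheres have measure zero. It can be arranged on every bounded space without atoms, so that there the extra hypothesis disappears after a small change of metric.

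\begin{theorem}\label{thm:thin}
Let $(X,d,\mu)$ be doubling.
\begin{enumerate}[\upshape(i)]
\item Suppose that $X$ has thin annuli. Then $Mf$ has vanishing lower oscillation whenever $f\in\VMO(X)$ and $Mf\not\equiv\infty$. If $X$ is bounded and $\alpha>0$, then $M^\alpha f$ is bounded and uniformly continuous for every $f\in\BMO(X)$. In both cases the operator preserves $\VMO(X)$.
\item Suppose that $X$ is bounded and $\mu(\{x\})=0$ for all $x$. For every $\eps>0$ there is a metric $d'$ with $d\leq d'\leq(1+\eps)d$ such that $(X,d',\mu)$ has thin annuli. Hence the operators $M^\alpha$ defined by $d'$ preserve $\VMO(X)$ for all $\alpha\geq0$.
\end{enumerate}
\end{theorem}

The metrics $d$ and $d'$ define the same space $\VMO(X)$. Part (ii) is false if atoms are allowed (Example \ref{ex:atoms}). We do not treat changes of metric on unbounded spaces.

Our last theorem shows how much more than $\VMO$ one gets if \eqref{AD} is assumed and $\alpha>0$. By \cite[Theorem 3.1 and Remark 3.3]{hlnt}, $M^\alpha$ then maps $\BMO$ boundedly to the $\alpha$-H\"older functions for $0<\alpha<\beta$; the endpoint $\alpha=\beta$ is excluded there. We write $[u]_s=\sup_{x\neq y}|u(x)-u(y)|/d(x,y)^s$.

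\begin{theorem}\label{thm:holder}
Let $(X,d,\mu)$ be a doubling space, bounded or not, that satisfies \eqref{AD}. Let $\alpha>0$ and $f\in\BMO(X)$ with $M^\alpha f\not\equiv\infty$. Then $M^\alpha f$ is finite everywhere and
\begin{equation}\label{power}
\big[(M^\alpha f)^{\beta/\alpha}\big]_\beta\leq C\|f\|_{\BMO}^{\beta/\alpha}.
\end{equation}
Moreover:
\begin{enumerate}[\upshape(i)]
\item if $\alpha\leq\beta$, then $[M^\alpha f]_\alpha\leq C\|f\|_{\BMO}$;
\item if $\alpha\geq\beta$ and $X$ is bounded, then $[M^\alpha f]_\beta\leq CD^{\alpha-\beta}\|f\|_{\BMO}$;
\item if $X$ is bounded, then $[M^\alpha f]_\beta<\infty$, whatever the value of $\alpha>0$.
\end{enumerate}
The constants depend only on $\alpha$, $\beta$, $C_\beta$ and the doubling constant.
\end{theorem}

For no pair $(\alpha,\beta)$ can these H\"older exponents be increased (Example \ref{ex:sharp}). In Euclidean space we obtain the following, which on a cube and for $\alpha>0$ replaces both target spaces $\BLO$ and $\VMO$ of \cite[Corollary 1.2]{gk} by the Lipschitz class.

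\begin{corollary}\label{cor:Euclid}
Let $X\subset\R^n$ be convex with nonempty interior, equipped with the Euclidean metric and Lebesgue measure. If $\alpha>0$, $f\in\BMO(X)$ and $M^\alpha f\not\equiv\infty$, then $(M^\alpha f)^{1/\alpha}$ is Lipschitz with constant at most $C(n,\alpha)\|f\|_{\BMO}^{1/\alpha}$. If $X$ is bounded, then $M^\alpha f$ is Lipschitz for every $f\in\BMO(X)$.
\end{corollary}

Section \ref{sec:prelim} collects the background. Theorem \ref{thm:holder} and its corollary are proved in Section \ref{sec:BMO}, and Theorems \ref{thm:main} and \ref{thm:thin} in Section \ref{sec:VMO}. The examples are in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(X,d)$ has at least two points and $D=\diam(X)$. Balls are open and carry a specified center and radius, and $\lambda B$ is the concentric ball of radius $\lambda\rad(B)$. The measure $\mu$ is a \emph{doubling} Borel measure, meaning that
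$$
0<\mu(2B)\leq C_\mu\,\mu(B)<\infty
$$
for every ball $B$. Unless we say otherwise, $C$ stands for constants that depend only on $C_\mu$.

\subsection{Doubling measures and annuli}

We use the following standard facts, for which see \cite[Chapter 3]{bb}. The operator $M$ is bounded on $L^2(X)$ with norm at most $C$. For $\delta\leq R$, a $\delta$-separated subset of a ball of radius $R$ has at most $C(R/\delta)^Q$ points, where $Q=\log_2C_\mu$. In particular, $X$ is separable and bounded sets are totally bounded. A uniformly continuous function is therefore bounded on bounded sets.

\begin{definition}\label{def:thin}
The space $X$ has \emph{thin annuli} if, for every $\delta>0$,
$$
\kappa_\delta(h):=\sup_{z\in X,\ r\geq\delta}\frac{\mu(B(z,r+h)\setminus B(z,r))}{\mu(B(z,r+h))}\longrightarrow0\qquad\text{as }h\to0^+.
$$
\end{definition}

This is a uniform version of the ring-continuity used in \cite{al}. Under \eqref{AD} we have $\kappa_\delta(h)\leq C_\beta(h/\delta)^\beta$.

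\begin{lemma}\label{lem:spheres}
A compact doubling space has thin annuli if and only if every sphere $\{y:d(y,z)=r\}$ with $r>0$ has measure zero.
\end{lemma}

\begin{proof}
The sphere lies in $B(z,r+h)\setminus B(z,r)$ for all $h>0$, which gives one direction. For the other, suppose that $\kappa_\delta(h)\not\to0$. The measures of balls of radius at least $\delta$ are bounded below, so there are annuli $B(z_k,r_k+h_k)\setminus B(z_k,r_k)$ of measure at least $c>0$, with $\delta\leq r_k\leq D$ and $h_k\to0$. We may assume that $z_k\to z$ and $r_k\to r$. For each $s>0$ these annuli eventually lie in $\{y:|d(y,z)-r|<s\}$. Letting $s\to0$ shows that the sphere with center $z$ and radius $r$ has measure at least $c$.
\end{proof}

\subsection{Mean oscillation}

For a real function $f$ that is integrable on balls, put $f_B=\fint_Bf\,d\mu$ and
$$
\cO_p(f,B)=\Big(\fint_B|f-f_B|^p\,d\mu\Big)^{1/p},\qquad \omega_p(f,r)=\sup_{\rad(B)\leq r}\cO_p(f,B).
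$$
We omit the index when $p=1$. The space $\BMO(X)$ is defined by $\|f\|_{\BMO}:=\sup_B\cO(f,B)<\infty$, and its subspace $\VMO(X)$ by $\omega(f,0):=\lim_{r\to0^+}\omega(f,r)=0$. Replacing $\cO(f,B)$ by $f_B-\essinf_Bf$ gives the quantity $\|f\|_{\BLO}$ and the classes $\BLO(X)$ and $\VLO(X)$ of bounded and vanishing lower oscillation.

For every constant $c$ we have $\cO(f,B)\leq2\fint_B|f-c|\,d\mu$. Consequently $\BLO\subset\BMO$, $\VLO\subset\VMO$, and
\begin{equation}\label{lattice}
\cO(|f|,B)\leq2\cO(f,B),\qquad \cO(\max\{u,v\},B)\leq2\cO(u,B)+2\cO(v,B).
\end{equation}
Since $M^\alpha f=M^\alpha|f|$, the first inequality allows us to assume $f\geq0$ in our estimates. If $B\subset B'$ and $\rad(B')\leq7\rad(B)$, then
\begin{equation}\label{means}
|f_B-f_{B'}|\leq\fint_B|f-f_{B'}|\,d\mu\leq\frac{\mu(B')}{\mu(B)}\,\cO(f,B')\leq C\cO(f,B').
\end{equation}
Finally, the John--Nirenberg inequality \cite[Chapter 3]{bb} gives
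\begin{equation}\label{JN}
\cO_2(f,B)\leq C\|f\|_{\BMO}\qquad\text{for all balls }B.
\end{equation}

\subsection{Discrete convolutions}

The next lemma is essentially contained in the proof of Sarason's theorem given in \cite[Section 3]{gk}. We include the argument in the form that we need.

\begin{lemma}\label{lem:conv}
Let $0\leq f\in\BMO(X)$, $\delta>0$ and $\eta=\omega(f,7\delta)$. There is a function $g\geq0$ such that
\begin{enumerate}[\upshape(i)]
\item $|g(x)-g(y)|\leq C\eta\,d(x,y)/\delta$ whenever $d(x,y)<4\delta$;
\item $\fint_B|f-g|\,d\mu\leq C\eta$ whenever $\rad(B)\geq\delta$;
\item $\|f-g\|_{\BMO}\leq C\eta$.
\end{enumerate}
In addition, $\omega_2(f,3\delta)\leq C\eta$.
\end{lemma}

\begin{proof}
Let $\{z_i\}$ be a maximal $\delta$-separated set. The balls $B_i=B(z_i,\delta)$ cover $X$ and have bounded overlap. Dividing the functions $(2-d(\cdot,z_i)/\delta)^+$ by their sum gives a partition of unity $\{\varphi_i\}$ in which $\varphi_i$ is $C/\delta$-Lipschitz and vanishes outside $2B_i$. Set $g=\sum_if_{B_i}\varphi_i$.

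Fix $x$ and let $B^*=B(x,7\delta)$. At most $C$ of the balls $2B_i$ meet $B(x,4\delta)$. For each of them $B_i\subset B^*$, so that $|f_{B_i}-f_{B^*}|\leq C\eta$ by \eqref{means}. Hence, on $B(x,4\delta)$, the function
$$
g-f_{B^*}=\sum_i(f_{B_i}-f_{B^*})\varphi_i
$$
is $C\eta/\delta$-Lipschitz and bounded by $C\eta$. This proves (i). Together with \eqref{means}, it also proves (ii) for balls of radius $\delta$. A ball $B$ of larger radius is covered by the $B_i$ that meet it, and these lie in $3B$. Summing over them proves (ii).

By (i), $\omega_2(g,3\delta)\leq C\eta$. Thus $\cO(f-g,B)\leq C\eta$ if $\rad(B)\leq\delta$, and for larger balls this follows from (ii). This proves (iii). The last assertion follows by writing $f=g+(f-g)$ and applying \eqref{JN} to $f-g$.
\end{proof}

\section{Maximal Functions of BMO Functions}\label{sec:BMO}

\subsection{Lower oscillation}

As in \cite{shahab,gk}, we split the maximal function according to the size of the balls:
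$$
M^\alpha f=\max\{M^\alpha_{<\delta}f,\,M^\alpha_{\geq\delta}f\}.
$$
The two terms use the admissible balls of radius less than $\delta$ and at least $\delta$, respectively, and both are lower semicontinuous. In those papers $\delta$ is a multiple of the radius of the ball on which the oscillation is measured. Here $\delta$ will stay fixed while that radius tends to zero. This is possible because the following local form of Bennett's estimate \cite{ben} does not depend on the ratio of the two scales.

\begin{lemma}\label{lem:local}
Let $\alpha\geq0$, with $X$ bounded if $\alpha>0$, and let $0\leq f\in\BMO(X)$. If $P$ is a ball and $\rad(P)<\delta\leq2D$, then
$$
\fint_PM^\alpha_{<\delta}f\,d\mu\leq\inf_PM^\alpha_{<\delta}f+C\delta^\alpha\omega_2(f,3\delta).
$$
The value $\delta=\infty$ is allowed when $D=\infty$.
\end{lemma}

\begin{proof}
Write $P=B(x_0,r)$ and set
$$
a=\sup_{r\leq s<\delta}s^\alpha f_{B(x_0,s)},\qquad G=M\big((f-f_P)\chi_{3P}\big).
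$$
Then $a\leq\inf_PM^\alpha_{<\delta}f$. Let $x\in P$, and let $B\ni x$ have radius $s<\delta$. If $s\geq r$, then $B$ and $B(x_0,s)$ both lie in $B(x_0,3s)$, so \eqref{means} gives $f_B\leq f_{B(x_0,s)}+C\omega(f,3\delta)$. If $s<r$, then $B\subset3P$, and so $f_B\leq f_P+G(x)$. Therefore
$$
M^\alpha_{<\delta}f\leq a+C\delta^\alpha\omega(f,3\delta)+\delta^\alpha G\qquad\text{on }P.
$$
The $L^2$ bound for $M$, doubling and \eqref{means} yield
\[
\fint_PG\,d\mu\leq C\Big(\fint_{3P}|f-f_P|^2\,d\mu\Big)^{1/2}\leq C\omega_2(f,3\delta).\qedhere
\]
\end{proof}

Every ball coincides as a set with an admissible one. Taking $\delta=2D$ and using \eqref{JN}, we see that if $f\in\BMO(X)$ and $M^\alpha f\not\equiv\infty$, then $M^\alpha f$ is integrable on balls and
\begin{equation}\label{BLO}
\|M^\alpha f\|_{\BLO}\leq C(2D)^\alpha\|f\|_{\BMO}.
\end{equation}
This is \cite[Theorem 4.2]{gk}, without the restriction $\alpha<Q$ and with a constant that involves neither $\mu(X)$ nor a lower mass bound.

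\subsection{H\"older continuity}

For $\alpha>0$, a ball can be discarded from the supremum if a larger ball has nearly the same mean. Weigt \cite{weigt} used this observation in proving endpoint Sobolev bounds. For a $\BMO$ function it shows that the balls which matter have \emph{means} controlled by $\|f\|_{\BMO}$.

\begin{lemma}\label{lem:enlarge}
Let $\alpha>0$, $0\leq f\in\BMO(X)$, and $\Lambda=C_\mu(1-(2/3)^\alpha)^{-1}\|f\|_{\BMO}$. If $M^\alpha f(x)>M^\alpha f(y)$, then
\begin{equation}\label{reduced}
M^\alpha f(x)=\sup\{\rad(B)^\alpha f_B:\ x\in B,\ y\notin B,\ f_B\leq\Lambda\}.
\end{equation}
If $X$ is bounded, then everywhere on $X$,
\begin{equation}\label{twosided}
(2D)^\alpha f_X\leq M^\alpha f\leq\max\{(2D)^\alpha f_X,\ \Lambda D^\alpha\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $B$ has radius $r\leq D$ and $f_B>\Lambda$. Then $\frac32B$ is admissible, and by \eqref{means},
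$$
f_{\frac32B}\geq f_B-C_\mu\|f\|_{\BMO}\geq(2/3)^\alpha f_B.
$$
So replacing $B$ by $\frac32B$ does not decrease $\rad(B)^\alpha f_B$.

A ball that omits $y$ has radius at most $D$. Start from an admissible ball $B\ni x$ with $\rad(B)^\alpha f_B>M^\alpha f(y)$, and repeat the replacement as long as the ball omits $y$ and has mean greater than $\Lambda$. The process stops, because the radii grow geometrically. The last ball still satisfies $\rad(B)^\alpha f_B>M^\alpha f(y)$. It therefore omits $y$, and so its mean is at most $\Lambda$. This proves \eqref{reduced}.

If $X$ is bounded, we repeat the replacement until either the mean is at most $\Lambda$ or the radius exceeds $D$. Balls of radius greater than $D$ equal $X$, so this gives the upper bound in \eqref{twosided}. The lower bound follows by letting the radius tend to $2D$.
\end{proof}

We combine this with a comparison used in \cite[Theorem 4.2]{hlnt}, which goes back to \cite{ksa}. Let $f\geq0$, let $x\in B=B(z,r)$ with $r\leq D$, and suppose that $h=d(x,y)<r$. Then $B'=B(z,r+h)$ is admissible and contains $y$, whence
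\begin{equation}\label{compare}
M^\alpha f(y)\geq r^\alpha f_{B'}\geq(1-t)\,r^\alpha f_B,\qquad\text{where }t=\frac{\mu(B'\setminus B)}{\mu(B')}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
We may assume that $f\geq0$. Put $u=M^\alpha f$ and $\gamma=\beta/\alpha$. Suppose that $u(x)>u(y)$, and let $h=d(x,y)$. Consider a ball $B$ of radius $r$ that appears in \eqref{reduced}. If $r\leq h$, then $(r^\alpha f_B)^\gamma\leq\Lambda^\gamma h^\beta$. If $r>h$, then \eqref{compare} holds with $t\leq C_\beta(h/r)^\beta$. Since $1-(1-t)^\gamma\leq\max\{1,\gamma\}\,t$, we get
$$
(r^\alpha f_B)^\gamma-u(y)^\gamma\leq\max\{1,\gamma\}\,t\,r^\beta\Lambda^\gamma\leq\max\{1,\gamma\}\,C_\beta\Lambda^\gamma h^\beta.
$$
Taking the supremum over $B$ gives
$$
u(x)^\gamma\leq u(y)^\gamma+\max\{1,\gamma\}\,C_\beta\Lambda^\gamma h^\beta.
$$
Thus $u$ is finite everywhere, and \eqref{power} holds.

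If $\gamma\geq1$, then $|u(x)-u(y)|^\gamma\leq|u(x)^\gamma-u(y)^\gamma|$, which proves (i). Now let $\gamma\leq1$ and $D<\infty$. If $u(x)>u(y)$, then $u(x)\leq\Lambda D^\alpha$ by \eqref{reduced}, and the mean value theorem gives
$$
u(x)-u(y)\leq\gamma^{-1}u(x)^{1-\gamma}\big(u(x)^\gamma-u(y)^\gamma\big)\leq\gamma^{-1}C_\beta\Lambda D^{\alpha-\beta}h^\beta.
$$
This proves (ii). For (iii) we may assume that $f_X>0$. By \eqref{twosided}, $u^\gamma$ then takes values in a compact subinterval of $(0,\infty)$, on which $s\mapsto s^{1/\gamma}$ is Lipschitz.
\end{proof}

\subsection{Euclidean space}

\begin{proof}[Proof of Corollary \ref{cor:Euclid}]
For $z\in X$ and $r\leq R$, the dilation with center $z$ and ratio $r/R$ maps the ball $B(z,R)$ of $X$ into $B(z,r)$. Hence $\mu(B(z,r))\geq(r/R)^n\mu(B(z,R))$. So $\mu$ is doubling with $C_\mu=2^n$, and \eqref{AD} holds with $\beta=1$ and $C_\beta=n$. Now apply Theorem \ref{thm:holder}, noting that $M^\alpha f$ is finite by \eqref{twosided} when $X$ is bounded.
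\end{proof}

\section{Maximal Functions of VMO Functions}\label{sec:VMO}

In this section $\alpha\geq0$, and $X$ is bounded if $\alpha>0$.

\subsection{Level sets}

We first express the failure of the $\VMO$ condition in terms of touching sets. If $E$ and $F$ touch, with $\theta$ and $P_k$ as in Definition \ref{def:dom}, then $\cO(u,P_k)\geq\theta(\inf_Eu-\sup_Fu)$. Thus
\begin{equation}\label{jump}
E\text{ and }F\text{ touch and }\inf_Eu>\sup_Fu\quad\Longrightarrow\quad u\notin\VMO(X).
\end{equation}
The converse holds if the levels are allowed to escape to infinity.

\begin{lemma}\label{lem:level}
Let $0\leq u\in\BMO(X)\setminus\VMO(X)$. There are $\eps,\theta>0$, balls $P_k$ with $\rad(P_k)\to0$, and numbers $\lambda_k\geq0$ such that both
$$
E_k=P_k\cap\{u>\lambda_k+\eps\}\qquad\text{and}\qquad F_k=P_k\cap\{u<\lambda_k-\eps\}
$$
have measure at least $\theta\mu(P_k)$. The sequence $(\lambda_k)$ can be chosen so that it is either constant or tends to infinity.
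\end{lemma}

\begin{proof}
Choose $\eps>0$ and balls $P_k$ with $\rad(P_k)\to0$ and $\cO(u,P_k)\geq4\eps$. Let $\lambda_k=u_{P_k}$. By the Cauchy--Schwarz inequality and \eqref{JN},
$$
2\eps\leq\fint_{P_k}(u-\lambda_k)^+\,d\mu\leq\eps+C\|u\|_{\BMO}\Big(\frac{\mu(E_k)}{\mu(P_k)}\Big)^{1/2}.
$$
The negative part gives the same bound for $F_k$. If $\lambda_k\not\to\infty$, pass to a subsequence that stays within $\eps/2$ of some $\lambda\geq0$. Then replace $\lambda_k$ by $\lambda$ and $\eps$ by $\eps/2$.
\end{proof}

\subsection{The characterization}

The proof of Theorem \ref{thm:main}, given at the end of this subsection, rests on two more lemmas. The first is needed because a discrete convolution on an unbounded space may be unbounded. We truncate it at different heights in different regions, and control the balls that can see more than one region.

\begin{lemma}\label{lem:unbounded}
Suppose that $X$ is unbounded and that $Mv\in\VMO(X)$ for every bounded Lipschitz function $v$. Let $0\leq g\in\BMO(X)$, and suppose that there are $L,\delta>0$ with $|g(x)-g(y)|\leq Ld(x,y)$ whenever $d(x,y)<\delta$. If $Mg\not\equiv\infty$, then $Mg\in\VMO(X)$.
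\end{lemma}

\begin{proof}
Suppose that $Mg\notin\VMO(X)$. By \eqref{BLO}, Lemma \ref{lem:level} applies to $u=Mg$ and provides $\eps$, $P_k$, $\lambda_k$, $E_k$ and $F_k$. We shall find a bounded Lipschitz function $v$ and a number $N$ such that, along a subsequence,
\begin{equation}\label{goal}
Mv\geq N+\eps/2\ \text{ on }E_k,\qquad Mv\leq N-\eps/2\ \text{ on }F_k.
\end{equation}
The unions of these sets touch, so by \eqref{jump} this contradicts the hypothesis.

\emph{Step 1: truncation.} By \eqref{JN} we can fix $N$ so large that $\cO_2(g,B)^2+\eps^2\leq N\eps/2$ for every ball $B$. Let
$$
T(s)=\max\{-N,\min\{s,N\}\},\qquad v_\lambda=N+T(g-\lambda).
$$
The functions $v_\lambda$ take values in $[0,2N]$, are Lipschitz with constant $\max\{L,2N/\delta\}$, and are nonincreasing in $\lambda$. Since $|T(s)-s|\leq s^2/N$, the mean of $T(g-g_B\pm\eps)$ over $B$ is within $\eps/2$ of $\pm\eps$. As $T$ is nondecreasing, it follows that for all $B$ and $\lambda$,
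\begin{equation}\label{trunc}
\begin{aligned}
g_B\geq\lambda+\eps\quad&\Longrightarrow\quad(v_\lambda)_B\geq N+\eps/2,\\
g_B\leq\lambda-\eps\quad&\Longrightarrow\quad(v_\lambda)_B\leq N-\eps/2.
\end{aligned}
\end{equation}
If $\lambda_k=\lambda$ for all $k$, then $v=v_\lambda$ satisfies \eqref{goal}. We assume from now on that $\lambda_k\to\infty$.

\emph{Step 2: localization.} Fix $o\in X$ with $Mg(o)<\infty$, and call a ball $B$ \emph{central} if $o\in10B$. Since $g\geq0$, every central ball satisfies
$$
g_B\leq C_\mu^4\,g_{10B}\leq C_\mu^4\,Mg(o)=:b.
$$
Discarding finitely many $k$, we may assume that $\lambda_k\geq b+\eps$ and $\rad(P_k)\leq1$. Let $x_k$ be the center of $P_k$, and put
$$
R_k=d(x_k,o),\qquad S_k=B(x_k,2+R_k/4).
$$
If $B$ is not central and $x,y\in B$, then $d(x,y)<2\rad(B)$ and $d(x,o)>9\rad(B)$, so $d(x,y)\leq d(x,o)/4$. Hence every noncentral ball that meets $P_k$ lies in $S_k$.

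Each point of $E_k$ belongs to a ball $B$ with $g_B>\lambda_k+\eps$. Such a ball is not central, so it lies in $S_k$. In particular $\sup_{S_k}g\to\infty$. Since $g$ is bounded on bounded sets, $R_k\to\infty$. On $S_k$ we have $3R_k/4-2<d(\cdot,o)<5R_k/4+2$. After passing to a subsequence, we therefore have $\dist(S_j,S_k)\geq1$ for $j\neq k$.

\emph{Step 3: gluing.} Define
$$
v=\sup_k\ \big(1-\dist(\cdot,S_k)\big)^+\,v_{\lambda_k}.
$$
The terms are uniformly bounded and uniformly Lipschitz, so $v$ is bounded and Lipschitz. Moreover, $v=v_{\lambda_k}$ on $S_k$, and $0\leq v\leq v_{b+\eps}$ on $X$.

The first half of \eqref{goal} follows from \eqref{trunc} and the balls found in Step 2. For the second half, let $B$ be a ball that meets $F_k$, so that $g_B<\lambda_k-\eps$. If $B$ is not central, then $B\subset S_k$, and $v_B=(v_{\lambda_k})_B\leq N-\eps/2$ by \eqref{trunc}. If $B$ is central, then $g_B\leq b$, and \eqref{trunc} with $\lambda=b+\eps$ gives $v_B\leq(v_{b+\eps})_B\leq N-\eps/2$.
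\end{proof}

The second lemma is a duality statement. Its proof uses the standard separation argument behind minimax theorems such as \cite{fan}.

\begin{lemma}\label{lem:dual}
Conditions {\upshape(b)} and {\upshape(c)} of Theorem \ref{thm:main} are equivalent.
\end{lemma}

\begin{proof}
Suppose that (c) holds and (b) fails. Then there is an $L$-Lipschitz function $0\leq f\leq1$ with $M^\alpha f\notin\VMO(X)$. Since $M^\alpha f$ is bounded, Lemma \ref{lem:level} gives $\lambda$ and $\eps>0$ such that
$$
E=\{M^\alpha f>\lambda+\eps\}\qquad\text{and}\qquad F=\{M^\alpha f<\lambda-\eps\}
$$
touch. The set $E$ is the union of the family $\cA$ of admissible balls $A$ with $\int f\,d\nu_A>\lambda+\eps$. Given $\rho>0$, take $\sigma$ and $\tau$ as in \eqref{dom}. We have $\{f>s\}^\rho\subset\{f+L\rho>s\}$, $\tau(X)\leq(2D)^\alpha$, and $\int f\,d\tau\leq\lambda-\eps$. Therefore
\begin{align*}
\lambda+\eps\leq\int f\,d\sigma=\int_0^1\sigma(\{f>s\})\,ds
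&\leq\int(f+L\rho)\,d\tau+\rho\\
&\leq\lambda-\eps+\big(L(2D)^\alpha+1\big)\rho.
\end{align*}
This is false for small $\rho$.

Conversely, suppose that (c) fails for some $\cA$, $F$ and $\rho$. Let $\cK$ be the convex set of $(1/\rho)$-Lipschitz functions $X\to[0,1]$, with the topology of pointwise convergence. It is compact, and it is metrizable because $X$ is separable. By dominated convergence, each map $f\mapsto\int f\,d\nu_B$ is continuous on $\cK$. We claim that some $f\in\cK$ satisfies
\begin{equation}\label{separate}
\int f\,d\nu_A-\int f\,d\nu_B\geq\rho
\end{equation}
for all $A\in\cA$ and all admissible $B$ that meet $F$.

By compactness, it suffices to treat finitely many pairs $(A_j,B_j)$, $1\leq j\leq m$. If no $f$ works for them, the compact convex set
$$
\Big\{\Big(\int f\,d\nu_{A_j}-\int f\,d\nu_{B_j}\Big)_{j=1}^m:\ f\in\cK\Big\}\subset\R^m
$$
is disjoint from $[\rho,\infty)^m$. Strict separation gives $t_j\geq0$ with $\sum_jt_j=1$ such that $\sigma=\sum_jt_j\nu_{A_j}$ and $\tau=\sum_jt_j\nu_{B_j}$ satisfy
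$$
\int f\,d\sigma-\int f\,d\tau<\rho\qquad\text{for all }f\in\cK.
$$
However, \eqref{dom} fails, so $\sigma(S)>\tau(S^\rho)+\rho$ for some Borel set $S$. The function $f=(1-\dist(\cdot,S)/\rho)^+$ belongs to $\cK$ and satisfies $\chi_S\leq f\leq\chi_{S^\rho}$. This is a contradiction, and the claim follows.

By \eqref{separate}, $M^\alpha f\geq\rho+\sup_FM^\alpha f$ on $\bigcup_{A\in\cA}A$. Hence $M^\alpha f\notin\VMO(X)$ by \eqref{jump}, and (b) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{BLO}, (d) implies (a). Bounded Lipschitz functions belong to $\VMO(X)$ and have bounded maximal functions, so (a) implies (b). In view of Lemma \ref{lem:dual}, it remains to deduce (d) from (b).

Let $0\leq f\in\BMO(X)$ with $M^\alpha f\not\equiv\infty$. Fix $0<\delta<D$, and let $g$ and $\eta=\omega(f,7\delta)$ be as in Lemma \ref{lem:conv}. By part (ii) of that lemma, each of $M^\alpha_{\geq\delta}f$ and $M^\alpha_{\geq\delta}g$ is at most the other plus $C(2D)^\alpha\eta$. By part (i), a ball $B\ni x$ of radius less than $\delta$ satisfies $g_B\leq g_{B(x,\delta)}+C\eta$. So $M^\alpha g\leq M^\alpha_{\geq\delta}g+C\delta^\alpha\eta$, and altogether
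\begin{equation}\label{close}
M^\alpha g-C(2D)^\alpha\eta\leq M^\alpha_{\geq\delta}f\leq M^\alpha g+C(2D)^\alpha\eta\qquad\text{on }X.
\end{equation}
In particular, $M^\alpha g\not\equiv\infty$.

We claim that $M^\alpha g\in\VMO(X)$. If $X$ is bounded, then $g$ is bounded and Lipschitz, and (b) applies. If $X$ is unbounded, then $\alpha=0$, and Lemma \ref{lem:unbounded} applies by parts (i) and (iii) of Lemma \ref{lem:conv}.

It now follows from \eqref{close} that $\omega(M^\alpha_{\geq\delta}f,0)\leq C(2D)^\alpha\eta$. Lemma \ref{lem:local} and the last assertion of Lemma \ref{lem:conv} give $\omega(M^\alpha_{<\delta}f,0)\leq C\delta^\alpha\eta$. By \eqref{lattice},
$$
\omega(M^\alpha f,0)\leq C(2D)^\alpha\,\omega(f,7\delta).
$$
Letting $\delta\to0$ proves (d).
\end{proof}

\subsection{Thin annuli}

\begin{proof}[Proof of Theorem \ref{thm:thin}(i)]
We may assume that $f\geq0$. Fix $0<\delta<D$, and let $0<h=d(x,y)<\delta$.

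First let $\alpha>0$, so that $X$ is bounded. Then $M^\alpha f$ is bounded by \eqref{twosided}. A ball in \eqref{reduced} of radius less than $\delta$ contributes at most $\Lambda\delta^\alpha$. For the other balls, \eqref{compare} holds with $t\leq\kappa_\delta(h)$. Thus
$$
|M^\alpha f(x)-M^\alpha f(y)|\leq\Lambda\big(\delta^\alpha+D^\alpha\kappa_\delta(h)\big).
$$
Letting $h\to0$ and then $\delta\to0$ proves uniform continuity.

Now let $\alpha=0$, in which case the upper bound on the radii plays no role. If $x\in B=B(z,r)$ with $r\geq\delta$, then $y\in B'=B(z,r+h)$. By the Cauchy--Schwarz inequality, \eqref{means} and \eqref{JN},
$$
f_B-f_{B'}=\frac1{\mu(B')}\int_{B'\setminus B}(f_B-f)\,d\mu\leq C\kappa_\delta(h)^{1/2}\|f\|_{\BMO}.
$$
Since $Mf$ is finite almost everywhere, it follows that $M_{\geq\delta}f$ is finite and uniformly continuous. On any ball $P$,
$$
Mf-\inf_PMf\leq\big(M_{<\delta}f-\inf_PM_{<\delta}f\big)+\big(M_{\geq\delta}f-\inf_PM_{\geq\delta}f\big).
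$$
Lemmas \ref{lem:local} and \ref{lem:conv} therefore give
$$
\lim_{r\to0^+}\ \sup_{\rad(P)\leq r}\Big((Mf)_P-\inf_PMf\Big)\leq C\omega(f,7\delta).
$$
If $f\in\VMO(X)$, we let $\delta\to0$ and use \eqref{BLO} to conclude that $Mf\in\VLO(X)$.
\end{proof}

\subsection{Changing the metric}

To prove the second part of Theorem \ref{thm:thin}, we must make uncountably many spheres null at once. We use a random perturbation and a dimension count, in the manner of the prevalence arguments of \cite{hsy}.

\begin{proof}[Proof of Theorem \ref{thm:thin}(ii)]
The completion of $X$ is compact, and $S\mapsto\mu(S\cap X)$ is a doubling measure on it that vanishes on points. Thin annuli pass from the completion to $X$. So we may assume that $X$ is compact, and also that $\eps\leq1$.

Let $(z_i,q_i)_{i\geq1}$ enumerate the pairs consisting of a point of a fixed countable dense set and a positive rational number. Put $\psi_i=(q_i-d(\cdot,z_i))^+$. Equip $\Omega=[0,1]^{\N}$ with the product $\mathbb P$ of Lebesgue measures, and for $t\in\Omega$ define
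$$
d_t(x,y)=d(x,y)+\eps\sum_{i\geq1}2^{-i}t_i\,|\psi_i(x)-\psi_i(y)|.
$$
This is a metric with $d\leq d_t\leq(1+\eps)d$. In particular, $\mu$ is doubling for $d_t$. By Lemma \ref{lem:spheres}, it suffices to show that, for almost every $t$, all $d_t$-spheres are null.

Fix an integer $n>Q+1$, where $Q=\log_2C_\mu$, and set
$$
Z=\{(t,y_1,\dots,y_n)\in\Omega\times X^n:\ d_t(x,y_1)=\dots=d_t(x,y_n)\text{ for some }x\in X\}.
$$
This set is compact, because $d_t(x,y)$ is jointly continuous in $(t,x,y)$.

Fix distinct points $y_1,\dots,y_n$. Choose indices $i_1,\dots,i_n$ such that the sets $\{\psi_{i_j}>0\}$ are pairwise disjoint and $\psi_{i_j}(y_j)>0$. Let $c=\min_j\eps2^{-i_j}\psi_{i_j}(y_j)>0$. We claim that for all $x\in X$ and $\delta>0$,
\begin{equation}\label{prob}
\mathbb P\big(|d_t(x,y_j)-d_t(x,y_l)|\leq4\delta\text{ for all }j,l\big)\leq(8\delta/c)^{n-1}.
\end{equation}
Indeed, at most one of the functions $\psi_{i_j}$ is nonzero at $x$. After relabeling, $\psi_{i_j}(x)=0$ for $j\geq2$. Fix all coordinates of $t$ other than $t_{i_2},\dots,t_{i_n}$. Then $d_t(x,y_1)$ is determined, and for $j\geq2$ the distance $d_t(x,y_j)$ is an affine function of $t_{i_j}$ alone, with slope at least $c$. The event in \eqref{prob} thus confines each of these $n-1$ coordinates to an interval of length at most $8\delta/c$. This proves the claim.

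If $(t,y_1,\dots,y_n)\in Z$, then the event in \eqref{prob} occurs at some point $x$ of any given $\delta$-net of $(X,d)$, since $d_t\leq2d$. For $\delta<D$ there is such a net with at most $C(D/\delta)^Q$ points. Letting $\delta\to0$, we find that
$$
\mathbb P(\{t:(t,y_1,\dots,y_n)\in Z\})=0.
$$

Since $\mu$ vanishes on points, $\mu^n$-almost every $n$-tuple has distinct entries. By Fubini's theorem, the section $Z_t\subset X^n$ is $\mu^n$-null for almost every $t$. For such a $t$, every $d_t$-sphere $S$ satisfies $S\times\dots\times S\subset Z_t$, and hence $\mu(S)=0$.
\end{proof}

\section{Examples}\label{sec:ex}

We first show that neither annular decay nor thin annuli is necessary for $M^\alpha$ to preserve $\VMO$.

\begin{example}[Spheres of positive measure]\label{ex:fat}
Let $X$ be doubling, and bounded if $\alpha>0$. Let $f\geq0$ be bounded and $L$-Lipschitz.

Suppose first that $d$ is an ultrametric, and let $B\ni x$ be admissible with radius $r$. If $r>d(x,y)$, then $y\in B$. Otherwise $f_B\leq f_{B(y,r)}+Ld(x,y)$. Hence $[M^\alpha f]_1\leq(2D)^\alpha L$. The same bound holds if $X$ is an abelian group with translation-invariant metric and measure, since $M^\alpha$ is then sublinear and commutes with translations.

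By Theorem \ref{thm:main}, $M^\alpha$ preserves $\VMO(X)$ in both cases. One instance is the circle $\R/\mathbb Z$ with Lebesgue measure and the metric $\min\{d_0,1/4\}$, where $d_0$ is the usual distance. This space is compact, connected and Ahlfors $1$-regular, and each sphere of radius $1/4$ carries half of the measure.
\end{example}

\begin{example}[Atoms, and dependence on $\alpha$]\label{ex:atoms}
Let $a=-1$, $b=-5/2$ and $X=\{a,b\}\cup[0,1]$. Let $\mu$ be Lebesgue measure on $[0,1]$ plus unit masses at $a$ and $b$. This measure is doubling. We show that $M$ fails to preserve $\VMO(X)$ for every metric $d'$ with
$$
|x-y|\leq d'(x,y)\leq\tfrac{11}{10}|x-y|.
$$

The function $f=\chi_{\{a\}}$ is Lipschitz. Put
$$
E=\{y\in[0,1]:d'(a,y)<d'(a,b)\},\qquad F=[0,1]\setminus E.
$$
Then $[0,1/4]\subset E\subset[0,2/3]$. Since $\{a\}\cup E$ is a ball, $Mf\geq3/5$ on $E$.

Now consider a ball that contains $a$ and a point of $F$. If its center is $a$ or $b$, it contains $b$. If its center is $z\in[0,1]$, its radius exceeds $1+z$, so it contains $[0,10/11]$. In all cases its measure is at least $21/11$. Thus $Mf\leq11/21<3/5$ on $F$.

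By the intermediate value theorem, there are arbitrarily short intervals in $[0,1]$ of which $E$ occupies exactly half. So $E$ and $F$ touch, and $Mf\notin\VMO(X)$ by \eqref{jump}. Atoms must therefore be excluded in Theorem \ref{thm:thin}(ii).

On the other hand, if $2^\alpha\geq C_\mu$, then doubling a ball never decreases $\rad(B)^\alpha\fint_B|g|\,d\mu$. On any bounded space, $M^\alpha g$ is then the constant $(2D)^\alpha\fint_X|g|\,d\mu$. So the present space has the $\alpha$-domination property for large $\alpha$ but not for $\alpha=0$. Any condition equivalent to (a) in Theorem \ref{thm:main} must consequently depend on $\alpha$.
\end{example}

\begin{example}[Sharpness of the H\"older exponents]\label{ex:sharp}
Fix $\alpha>0$ and $0<\beta\leq1$. Equip $X=[0,2]$ with the Euclidean metric and with the measure determined by
$$
\mu([0,t])=m(t):=t^{2\alpha+1}\big(2+\sgn(t-1)|t-1|^\beta\big).
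$$
In this example constants may depend on $\alpha$ and $\beta$. The density $m'(t)$ is comparable to $t^{2\alpha}|t-1|^{\beta-1}$. So for an interval $I\subset X$, the measure $\mu(I)$ is comparable to
$$
|I|\,(\sup I)^{2\alpha}\,\big(|I|+\dist(1,I)\big)^{\beta-1}.
$$
It follows that $\mu$ is doubling, and that $\mu(J)\leq C(|J|/|I|)^\beta\mu(I)$ for intervals $J\subset I$. An annulus $B(z,R)\setminus B(z,r)$ consists of at most two intervals, each of length at most $(1-r/R)|B(z,R)|$. Hence \eqref{AD} holds.

Let $f_s=\chi_{[0,s]}$ with $0<s\leq1/2$, so that $\|f_s\|_{\BMO}\leq1$, and let $s\leq x\leq1$. A ball $B\neq X$ that contains $x$ and has right endpoint $t$ satisfies $\rad(B)\leq t$. Since $f_s$ is nonincreasing, it also satisfies $(f_s)_B\leq m(s)/m(t)$. Both are equalities for $B=B(0,t)$. The balls equal to $X$ contribute at most $4^\alpha m(s)/m(2)=m(s)/6$. The function $t^\alpha/m(t)$ is decreasing and equals $1/2$ at $t=1$. Therefore
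$$
M^\alpha f_s(x)=\frac{m(s)\,x^\alpha}{m(x)}=\frac{m(s)\,x^{-\alpha-1}}{2-(1-x)^\beta},\qquad s\leq x\leq1.
$$
In particular,
$$
M^\alpha f_s(x)-M^\alpha f_s(1)\geq\tfrac14m(s)(1-x)^\beta
\qquad\text{and}\qquad
M^\alpha f_s(s)-M^\alpha f_s(2s)\geq\tfrac12s^\alpha.
$$
Since $M^\alpha f_s(1)>0$, the first inequality shows that no positive power of $M^\alpha f_s$ is H\"older continuous of order greater than $\beta$. Thus the H\"older exponent $\beta$ is optimal in \eqref{power} and in parts (ii) and (iii) of Theorem \ref{thm:holder}. The second inequality, with $s\to0$, shows that the exponent $\alpha$ is optimal in part (i).
\end{example}

\end{document}
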